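\documentclass{amsart}

\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{exam}{Example}
\newtheorem*{remas}{\sc Remarks}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\BV}{\mathcal{BV}}
\newcommand{\qBV}{\mathrm{q}\BV}
\newcommand{\qR}{\mathrm{q}R}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\Qo}{\mathcal{Q}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\qO}{\mathrm{q}\Oo}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\Gra}{\mathrm{Gra}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ac}{\text{\rm !`}}
\newcommand{\qi}{\xrightarrow{\sim}}
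\newcommand{\epi}{\twoheadrightarrow}

\title{Resolving the Batalin--Vilkovisky operad one leaf at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives an elementary proof of the theorem of G\'alvez-Carrillo, Tonks and Vallette that the operad $\BV$ is resolved by the cobar construction of its Koszul dual dg cooperad.

We show that, up to an acyclic summand, each component of the cobar construction is built from the previous one by attaching a new leaf, either through a product at the root or through a bracket at an old leaf. The theorem follows by induction on the arity, over any field. No operad is assumed to be Koszul, and no distributive law theorem, Gr\"obner basis or spectral sequence is used. The same induction gives the Koszul property of the quadratic analogue of $\BV$ and the Poincar\'e--Birkhoff--Witt Theorem.
\end{abstract}

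\maketitle

\tableofcontents

\section*{Introduction}

The aim of this paper is to compute directly the homology of the operad $\BV_\infty=\Omega\BV^{\ac}$ which governs homotopy Batalin--Vilkovisky algebras. This operad was introduced by G\'alvez-Carrillo, Tonks and Vallette. Their main theorem \cite[Section~1.4]{GTV} says that the canonical morphism
$$\Omega\BV^{\ac}\longrightarrow\BV$$
is a quasi-isomorphism.

The original proof has three layers. The first is the Koszul property of the Gerstenhaber operad $\G$. Getzler and Jones \cite{GJ} obtained it from compactified configuration spaces, and Markl \cite{Markl} deduced it from the Koszul property of the commutative and Lie operads \cite{GK}. The second is a theorem on distributive laws with unary operations \cite{Vallette}, which leads from $\G$ to a quadratic operad $\qBV$. The third is a spectral sequence, which leads from $\qBV$ to $\BV$. The standard alternative to the first two layers is rewriting theory \cite{Hoffbeck,DK10}; see \cite{Dotsenko} for the Poisson operad and \cite{DK13} for a Gr\"obner basis of $\BV$. It requires shuffle operads, an order on all tree monomials compatible with composition, a proof of confluence, and the theorem that a quadratic Gr\"obner basis implies the Koszul property.

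We replace all three layers by one cancellation inside $\BV_\infty$. A new leaf can be attached to a tree either at an edge or at a vertex. At an edge there are two ways of doing this, with the product or with the bracket. At a vertex there is one way for each adjacent edge. The differential pairs a vertex and one of its inputs with the product on that input, and it pairs a vertex and its output with the bracket on that output. Only the product at the root and the brackets at the leaves remain unpaired. The result is a quasi-isomorphism
$$\BV_\infty(n)\otimes(\KK\oplus s\KK^{n})\otimes\BV_\infty(1)\qi\BV_\infty(n+1),$$
which reduces the theorem to arity one. The signs of the cobar differential play no part in the cancellation.

Several ideas are borrowed. The recursion imitates the Fadell--Neuwirth fibration \cite{FN}, which forgets the last point of a configuration. It was used by Arnold \cite{Arnold} and Cohen \cite{Cohen} for the homology of configuration spaces, and a similar induction is used for graph complexes in \cite{LambrechtsVolic}. Cancelling by leading terms goes back to Priddy \cite{Priddy} and underlies both \cite{Hoffbeck} and algebraic Morse theory \cite{Skoldberg}. A marked input also appears in Khoroshkin's criterion \cite{Khoroshkin}, which deduces the Koszul property from that of a twisted associative algebra. We check one linear independence in Kontsevich's operad of graphs, which is known to contain $\G$, see \cite{Willwacher,DR}. The use of the syzygy degree for $\BV_\infty$, and the statements of Corollary~\ref{form} and Theorems~\ref{main} and~\ref{PBW}, come from \cite{GTV}. What we add is Theorem~\ref{insertion} and its proof.

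After a preliminary section, Section~\ref{S:dual} describes the Koszul dual of $\BV$ and Section~\ref{S:res} proves the theorem. The appendix treats the general passage from quadratic to quadratic-linear properads; the body of the paper does not depend on it.

\section*{Operadic homological algebra}

This section fixes the notation and isolates the one homological lemma that we need. The basic definitions may be found in \cite{LV}.

\subsection{Conventions}

The ground field $\KK$ is arbitrary, differentials have degree $-1$, and $s$ is the suspension. We index $\Sy$-modules by non-empty finite sets. The component $\F(E)(I)$ of the free operad on $E$ is the direct sum, over the rooted trees with set of leaves $I$, of the spaces $\bigotimes_vE(\mathrm{in}(v))$. Every vertex has at least one input, so these trees have no automorphisms. The root is drawn at the bottom. \emph{The root and the leaves count as edges}; the tree without vertices has a single edge, which is both a root and a leaf.

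We put $I_*:=I\sqcup\{*\}$. For a symmetric binary operation $a$, we write $a_*:=a(-,*)$ and we treat it as a unary operation carrying the extra input $*$. Thus an operation $p$ with inputs $I$ gives operations
$$a_*\circ p\qquad\text{and}\qquad p\circ_ia_*\quad(i\in I)$$
with inputs $I_*$. For two symmetric binary operations $a,b$ and $\{i,j,k\}=\{1,2,3\}$, we denote by $(a|b)_k$ the composite $a(b(i,j),k)$. Labels of two-vertex trees are always written with the lower one first.

\subsection{The cobar construction}

Let $\Co=\bigoplus_{k\ge0}\Co^{(k)}$ be a weight graded cooperad, with $\Co^{(0)}$ spanned by the identity. Let $d_\Co$ be a square-zero coderivation which lowers the weight by one and vanishes on $\Co^{(1)}$. Put $\overline\Co:=\bigoplus_{k\ge1}\Co^{(k)}$. The \emph{cobar construction} $\Omega\Co$ is the free operad $\F(s^{-1}\overline\Co)$, with the derivation given on $x\in\overline\Co(I)$ by
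\begin{equation}\label{cobar}
d(s^{-1}x)=-s^{-1}d_\Co x-\sum_{\varnothing\ne S\subset I}\ \sum(-1)^{|x'|}\,s^{-1}x'\circ_Ss^{-1}x''.
\end{equation}
Here $\sum x'\otimes x''\in\overline\Co(I/S)\otimes\overline\Co(S)$ is the decomposition of $x$ along the two-vertex tree whose upper vertex has inputs $S$.

The \emph{syzygy degree} of a generator of weight $k$ is $k-1$, and that of a tree is the sum over its vertices. The differential lowers it by one.

\subsection{Cancellation}

\begin{lemm}\label{cancel}
Let $X$ be a chain complex which splits as a graded vector space into $X=Z\oplus Y\oplus W$, with $Z$ a subcomplex. If the component $\phi\colon Y\to W$ of the differential is bijective, then the inclusion $Z\subset X$ is a quasi-isomorphism.
\end{lemm}

\begin{proof}
The hypothesis implies that $d$ is injective on $Y$ and that $dY$ is a complement to $Z\oplus Y$. So $X$ is the direct sum of $Z$ and of the acyclic subcomplex $Y\oplus dY$.
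\end{proof}

\section{The Koszul dual of the operad $\BV$}\label{S:dual}

We recall the objects of \cite{GTV} and we determine how the Koszul dual changes when one input is added.

\subsection{The operad $\BV$ and its quadratic analogue}

Let $V$ be the $\Sy$-module spanned by a symmetric product $\mu$ of degree $0$, a symmetric bracket $\beta$ of degree $1$ and a unary operation $\Delta$ of degree $1$.

\begin{defi}
The \emph{Batalin--Vilkovisky operad} is $\BV:=\F(V)/(R)$, where $R$ is spanned by the following elements, for $\{i,j,k\}=\{1,2,3\}$:
\begin{gather*}
(\mu|\mu)_i-(\mu|\mu)_j,\qquad
\textstyle\sum_m(\beta|\beta)_m,\qquad
(\beta|\mu)_k-(\mu|\beta)_i-(\mu|\beta)_j,\\
\Delta\circ\Delta,\qquad
\Delta\circ\beta+\beta\circ_1\Delta+\beta\circ_2\Delta,\qquad
\Delta\circ\mu-\mu\circ_1\Delta-\mu\circ_2\Delta-\beta.
\end{gather*}
\end{defi}

Write the last element as $r_0-\beta$. Replacing it by $r_0$ gives a space $\qR$ of quadratic relations and an operad $\qBV:=\F(V)/(\qR)$. Let $\varphi\colon\qR\to V$ send $r_0$ to $\beta$ and the other listed elements to zero, so that $R=\{r-\varphi(r):r\in\qR\}$.

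\subsection{The Koszul dual cooperad}

On two-vertex trees, put $s^2(a\otimes b):=(-1)^{|a|}sa\otimes sb$. The cooperad $\qBV^{\ac}$ has cogenerators $sV$ and corelations $s^2\qR$. In other words it is the linear dual, in each arity and weight, of the quadratic operad
$$\Qo:=\F\big((sV)^*\big)\big/\big((s^2\qR)^\perp\big).$$
Its components of weights $1$ and $2$ are $sV$ and $s^2\qR$.

Let $\ell,c,u$ be the basis dual to $s\mu,s\beta,s\Delta$. The degree of $\ell$ is $-1$, and that of $c$ and $u$ is $-2$. Notice that \emph{$\ell$ corresponds to the product $\mu$, and $c$ to the bracket $\beta$}.

\begin{prop}\label{presentation}
The relations of $\Qo$ are the associativity, Jacobi and Leibniz relations
$$(c|c)_i=(c|c)_j,\qquad\textstyle\sum_m(\ell|\ell)_m=0,\qquad(\ell|c)_k=(c|\ell)_i+(c|\ell)_j,$$
together with $u\circ a=a\circ_1u=a\circ_2u$ for $a=c,\ell$. The formulas $\partial c=u\circ\ell$ and $\partial\ell=\partial u=0$ define a square-zero derivation of $\Qo$.
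\end{prop}

\begin{proof}
With $M=s\mu$, $B=s\beta$ and $\delta=s\Delta$, the space $s^2\qR$ is spanned by
\begin{gather*}
(M|M)_i-(M|M)_j,\qquad
\textstyle\sum_m(B|B)_m,\qquad
(B|M)_k+(M|B)_i+(M|B)_j,\\
\delta\circ\delta,\qquad
\delta\circ B+B\circ_1\delta+B\circ_2\delta,\qquad
\delta\circ M+M\circ_1\delta+M\circ_2\delta.
\end{gather*}
These six families involve six different pairs of labels, so their annihilators can be computed separately. They are the stated relations; the family $\delta\circ\delta$ contributes none.

The derivation $\partial$ clearly preserves the relations containing $u$ and the Jacobi relation. Modulo the relations, $\partial(c|c)_k=u\circ\sum_m(c|\ell)_m$ does not depend on $k$, and
$$\partial\big((\ell|c)_k-(c|\ell)_i-(c|\ell)_j\big)=-u\circ\textstyle\sum_m(\ell|\ell)_m=0.$$
Finally, the derivation $\partial^2$ vanishes on the generators.
\end{proof}

In particular $\Qo(1)=\KK[u]$, and all the compositions of $\Qo$ are $\KK[u]$-bilinear.

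Let $d_\varphi$ be the transpose of $\partial$, under the usual rule $\partial q=-(-1)^{|q|}q\,d_\varphi$. Since $u\circ\ell$ takes the value $-1$ on $s^2r_0$, it is the coderivation of $\qBV^{\ac}$ which extends $s^2r\mapsto s\varphi(r)$. So the following objects are those of \cite{GTV}.

\begin{defi}
We set $\BV^{\ac}:=(\qBV^{\ac},d_\varphi)$ and $\BV_\infty:=\Omega\BV^{\ac}$.
\end{defi}

\subsection{Adding an input}

\begin{lemm}\label{input}
For every homogeneous $q\in\Qo(I)$, we have
\begin{equation}\label{der}
\ell_*\circ q=(-1)^{|q|}\sum_{i\in I}q\circ_i\ell_*.
\end{equation}
Moreover, the following map is bijective:
$$\Theta\colon\Qo(I)\oplus\Qo(I)^{I}\to\Qo(I_*),\qquad\big(q_0,(q_i)\big)\mapsto c_*\circ q_0+\sum_{i\in I}q_i\circ_i\ell_*.$$
\end{lemm}

\begin{proof}
Formula \eqref{der} says that $\ell_*$ is an odd derivation of $q$. This property is stable under composition, and for $q=c,\ell,u$ it is one of the relations.

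\emph{Surjectivity.} Since $\Theta$ is $\KK[u]$-linear, it suffices to consider a tree labelled by $c$ and $\ell$. If the leaf $*$ enters a vertex $\ell$, then \eqref{der} moves this vertex up to the leaves, so the tree lies in the image. Suppose that $*$ enters a vertex $c$. If this is the lowest vertex, we are done. If not, one of the relations
$$c\circ_1c_*=c_*\circ c,\qquad\ell\circ_1c_*=c_*\circ\ell+c\circ_2\ell_*$$
moves it one step down, modulo a tree of the first kind, and we repeat.

\emph{Injectivity.} Let $\Gra(I)$ be the exterior algebra over $\KK[u]$ on odd variables $\omega_{ij}=\omega_{ji}$, for $i\neq j$ in $I$. For $f\in\Gra(I)$ and $g\in\Gra(J)$, define $f\circ_kg$ by substituting $\sum_{j\in J}\omega_{ij}$ for every $\omega_{ik}$ in $f$, and then multiplying by $g$ on the right. The substitutions are algebra morphisms, so this defines a $\ZZ/2$-graded operad. There is a morphism of $\ZZ/2$-graded operads
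$$\rho\colon\Qo\to\Gra,\qquad c\mapsto1,\quad\ell\mapsto\omega_{12},\quad u\mapsto u.$$
Indeed, both sides of the Leibniz relation go to $\omega_{ik}+\omega_{jk}$, the Jacobi sum goes to $(\omega_{12}+\omega_{13}+\omega_{23})^2=0$, and the other relations are immediate. Modulo monomials containing at least two of the variables $\omega_{i*}$, we have
$$\rho\,\Theta\big(q_0,(q_i)\big)\equiv\rho(q_0)+\sum_{i\in I}\rho(q_i)\,\omega_{i*}.$$
So if $\rho$ is injective on $\Qo(I)$, then $\rho\,\Theta$ is injective. Hence $\Theta$ is bijective and $\rho$ is injective on $\Qo(I_*)$. Since $\rho$ is injective on $\Qo(1)=\KK[u]$, we conclude by induction on $|I|$.
\end{proof}

The explicit form of the generators of $\BV_\infty$ follows at once. It will not be needed in Section~\ref{S:res}. Let $\Lo$ be the shifted Lie operad, presented by $\ell$ and the Jacobi relation.

\begin{coro}[{\cite[Sections~1.2--1.3]{GTV}}]\label{form}
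The product $c$ induces an isomorphism
$$\KK[u]\otimes\bigoplus\Lo(I_1)\otimes\cdots\otimes\Lo(I_t)\cong\Qo(I),$$
where the sum runs over the unordered partitions of $I$ into non-empty blocks. With the Koszul signs,
$$\partial(u^kL_1\cdots L_t)=\sum_{i<j}\pm\,u^{k+1}\,\ell(L_i,L_j)\,L_1\cdots\widehat{L_i}\cdots\widehat{L_j}\cdots L_t.$$
Dually, $\qBV^{\ac}$ is the $\Sy$-module $\KK[\delta]\circ\mathcal{C}om^c\circ\mathcal{L}ie^c$, up to suspensions.
\end{coro}

\begin{proof}
The map is onto by the Leibniz relation. Formula \eqref{der} holds in $\Lo$ and gives $\dim\Lo(n+1)\le n\dim\Lo(n)$, whence $\dim\Lo(n)\le(n-1)!$. Counting permutations by their cycles, we see that the source is a free $\KK[u]$-module of rank at most $|I|!$. By Lemma~\ref{input} the target is free of rank $|I|!$, so the map is bijective. The formula for $\partial$ follows from $\partial c=u\circ\ell$ and the Leibniz relation, by induction on $t$.
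\end{proof}

\section{Resolution of the operad $\BV$}\label{S:res}

We treat $\BV$ and $\qBV$ together. Fix $\varepsilon\in\{0,1\}$ and put
$$\Po:=\Omega(\qBV^{\ac},\varepsilon d_\varphi)=(\F(E),d),\qquad E:=s^{-1}\overline{\qBV}^{\ac}.$$
The generators of weight one are $\mu$, $\beta$ and $\Delta$, and they are cycles.

\subsection{The unary operations}

\begin{prop}\label{unary}
The inclusion $\KK1\oplus\KK\Delta\subset\Po(1)$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
Since $\Qo(1)=\KK[u]$, the algebra $\Po(1)$ is free on generators $\Delta_1=\Delta,\Delta_2,\ldots$, with $d\Delta_k=-\sum_{0<i<k}\Delta_i\Delta_{k-i}$. Let $Y$ be spanned by the words ending in some $\Delta_k$ with $k\ge2$. Let $W$ be spanned by the words of length at least two ending in $\Delta_1$. Then $\phi(w\Delta_k)=\pm w\Delta_{k-1}\Delta_1$, so Lemma~\ref{cancel} applies.
\end{proof}

\subsection{Inserting a leaf}

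Let $U_I$ be the chain complex with zero differential whose basis consists of an element $\xi_0$ of degree $0$ and of elements $\xi_i$ of degree $1$, for $i\in I$. We place it in syzygy degree $0$. Define
\begin{align*}
\Psi\colon\Po(I)\otimes U_I\otimes\Po(1)&\longrightarrow\Po(I_*),\\
p\otimes\xi_0\otimes w&\longmapsto(\mu_*\circ p)\circ_*w,\\
p\otimes\xi_i\otimes w&\longmapsto(p\circ_i\beta_*)\circ_*w.
\end{align*}
This is a chain map, because $\mu$ and $\beta$ are cycles, and it preserves the syzygy degree.

\begin{theo}[Insertion Theorem]\label{insertion}
For every non-empty finite set $I$, the map $\Psi$ is a quasi-isomorphism.
\end{theo}

\begin{proof}
In a tree with leaves $I_*$, walk down from the leaf $*$. We call the first vertex with at least two inputs the \emph{anchor}. The unary vertices met before it form the \emph{tail}, which may be empty.

\smallskip
\emph{Step 1: the labels of the anchor.}
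Let $J$ be non-empty and let $y\in E(J_*)$ have weight at least two. Define $b_0(y),m_0(y),b_j(y),m_j(y)\in E(J)$ by singling out the following two-vertex terms of the differential:
\begin{multline}\label{dy}
dy=\beta_*\circ b_0(y)+\mu_*\circ m_0(y)\\
+\sum_{j\in J}\big(b_j(y)\circ_j\beta_*+m_j(y)\circ_j\mu_*\big)+\text{other terms}.
\end{multline}
By \eqref{cobar}, the maps $b_0$, $m_0$, $b_j$, $m_j$ are the desuspended transposes of
$$q\mapsto c_*\circ q,\qquad q\mapsto\ell_*\circ q,\qquad q\mapsto q\circ_jc_*,\qquad q\mapsto q\circ_j\ell_*,$$
for $q$ of positive weight, up to signs which depend only on the degree. The two parts of Lemma~\ref{input} therefore give:
\begin{itemize}
\item[(a)] if $m_j(y)=0$ for all $j\in J$, then $m_0(y)=0$;
\item[(b)] the map $y\mapsto\big(b_0(y),(m_j(y))_{j\in J}\big)$ is a bijection from the part of $E(J_*)$ of weight at least two onto $E(J)\oplus E(J)^J$.
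\end{itemize}
For $g\in E(J)$ and $e\in\{0\}\sqcup J$, let $g^e\in E(J_*)$ be the element whose coordinates under (b) are $g$ in position $e$ and zero elsewhere. We think of $e$ as an edge adjacent to a vertex labelled $g$, with $e=0$ standing for the output.

We also need the following observation.
\begin{itemize}
\item[(c)] If one of the other terms of \eqref{dy} has an anchor of weight one, then it consists of its anchor and its tail only.
\end{itemize}
The term coming from $d_\varphi$ and the terms of \eqref{cobar} with $S=\{*\}$ are of this form. For any other $S$, an anchor of weight one is binary, which forces $S=J$ or $S=\{j,*\}$. These are the terms already displayed in \eqref{dy}.

\smallskip
\emph{Step 2: a basis.}
Choose a homogeneous basis of $E(\mathrm{in}(v))$ for every vertex $v$ of every tree with leaves $I$. The trees $T$ labelled by these elements form a basis of $\Po(I)$, each being defined up to sign. Let $w$ run over the words in the $\Delta_k$, the empty word included. Sorting the trees by the label of their anchor and using (b), we obtain a basis of $\Po(I_*)$ made up of two kinds of elements.
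\begin{itemize}
\item[$\diamond$] For an edge $e$ of $T$, the elements $\mu(T,e,w)$ and $\beta(T,e,w)$ are obtained by inserting $\mu_*$, respectively $\beta_*$, on $e$ and grafting the tail $w$ at $*$. Their anchor has weight one.
\item[$\diamond$] For a vertex $v$ of $T$ and an edge $e$ adjacent to $v$, the element $[T,v,e,w]$ is obtained by replacing the label $g$ of $v$ by $g^e$ and grafting $w$ at $*$. Its anchor has weight at least two.
\end{itemize}
We split $\Po(I_*)=Z\oplus Y\oplus W$, where
\begin{align*}
Z&:=\big\langle\mu(T,e,w):e\text{ is the root}\big\rangle\oplus\big\langle\beta(T,e,w):e\text{ is a leaf}\big\rangle,\\
W&:=\big\langle\mu(T,e,w):e\text{ is not the root}\big\rangle\oplus\big\langle\beta(T,e,w):e\text{ is not a leaf}\big\rangle,
\end{align*}
and $Y$ is spanned by all the $[T,v,e,w]$. The chain map $\Psi$ is an isomorphism onto $Z$, which is thus a subcomplex. By Lemma~\ref{cancel}, it remains to show that the component $\phi\colon Y\to W$ of $d$ is bijective.

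\smallskip
\emph{Step 3: the pairing.}
An edge other than the root is an input of exactly one vertex. An edge other than a leaf is the output of exactly one vertex. So the rule
$$\theta[T,v,e,w]:=\begin{cases}\mu(T,e,w)&\text{if $e$ is an input of $v$,}\\ \beta(T,e,w)&\text{if $e$ is the output of $v$}\end{cases}$$
defines an isomorphism $\theta\colon Y\to W$. Let $|T|$ be the number of vertices of $T$. We define a \emph{height} in the lexicographically ordered set $\NN^3$ by
\begin{align*}
h\big(\beta(T,e,w)\big)&:=\big(|T|,\ 0,\ \text{number of vertices of $T$ above $e$}\big),\\
h\big(\mu(T,e,w)\big)&:=\big(|T|,\ 1,\ \text{number of vertices of $T$ between $e$ and the root}\big).
\end{align*}
It does not depend on the labels of $T$. We claim that
\begin{equation}\label{tri}
\phi[T,v,e,w]=\pm\,\theta[T,v,e,w]+\text{terms of smaller height}.
\end{equation}

Applying $d$ to a vertex other than the anchor changes neither the anchor nor its label, so it gives elements of $Y$. Hence only the differential \eqref{dy} of $y=g^e$ contributes to $\phi$. By (c), any contribution of its ``other terms'' has a height with first coordinate $|T|-1$. The displayed terms of \eqref{dy} keep the shape of $T$ and insert $\mu_*$ or $\beta_*$ on an edge adjacent to $v$. There are two cases.
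\begin{itemize}
\item[$\diamond$] Let $e$ be the output of $v$. Then $b_0(y)=g$, which gives $\pm\beta(T,e,w)$. All the $m_j(y)$ vanish, and so does $m_0(y)$ by (a). The remaining terms insert $\beta_*$ on an input of $v$, which has fewer vertices above it than $e$.
\item[$\diamond$] Let $e$ be an input of $v$. Then $m_e(y)=g$, which gives $\pm\mu(T,e,w)$, and $m_j(y)=0$ for the other inputs $j$. The term $\mu_*\circ m_0(y)$ inserts $\mu_*$ on the output of $v$, which is closer to the root than $e$. The terms which insert $\beta_*$ have a smaller second coordinate.
\end{itemize}
This proves \eqref{tri}. So $\phi\,\theta^{-1}$ is triangular, with diagonal entries $\pm1$, with respect to a well-ordered set of heights. It is therefore bijective, and so is $\phi$.
\end{proof}

\begin{exam}
Let $T$ be a single vertex labelled $\Delta$, and let $e$ be its input. Then \eqref{dy} is the inhomogeneous relation of $\BV$:
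$$d(\Delta^e)=\Delta\circ\mu_*-\mu_*\circ\Delta-\mu_*\circ_*\Delta-\varepsilon\beta_*.$$
The first term is the one selected by $\theta$. In the second, the product has moved to the root. In the last two, the vertex of $T$ has disappeared. This is why the linear part of the relation needs no separate treatment.
\end{exam}

\subsection{The Koszul resolution of the operad $\BV$}

The canonical morphisms below are the identity on $V$ and vanish on the generators of weight at least two.

\begin{theo}[{\cite[Sections~1.2 and~1.4]{GTV}}]\label{main}
The canonical morphisms
$$\BV_\infty=\Omega\BV^{\ac}\longrightarrow\BV\qquad\text{and}\qquad\Omega\,\qBV^{\ac}\longrightarrow\qBV$$
are quasi-isomorphisms of dg operads. In particular, the operad $\qBV$ is Koszul.
\end{theo}

\begin{proof}
The part of $\Po$ of syzygy degree $0$ is $\F(V)$. The part of syzygy degree $1$ is spanned by the trees with one vertex labelled $s^{-1}s^2r$, for $r\in\qR$, and with all the other labels in $V$. Formula \eqref{cobar} gives $d(s^{-1}s^2r)=r-\varepsilon\varphi(r)$. So the homology in syzygy degree $0$ is $\BV$ for $\varepsilon=1$ and $\qBV$ for $\varepsilon=0$, and the canonical morphism is the projection onto it.

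By Proposition~\ref{unary}, the homology of $\Po(1)$ lies in syzygy degree $0$. Theorem~\ref{insertion} and the K\"unneth formula give isomorphisms
\begin{equation}\label{rec}
H\big(\Po(n+1)\big)\cong H\big(\Po(n)\big)\otimes U_{\{1,\ldots,n\}}\otimes(\KK1\oplus\KK\Delta)
\end{equation}
which preserve the syzygy degree. By induction, the homology of every $\Po(n)$ lies in syzygy degree $0$.
\end{proof}

Let $\gr\BV$ be the graded operad associated to the filtration of $\BV$ by the number of generators. It satisfies the relations $\qR$.

\begin{theo}[{Poincar\'e--Birkhoff--Witt Theorem \cite[Section~1.4]{GTV}}]\label{PBW}
The surjection of bigraded operads $\qBV\epi\gr\BV$ is bijective.
\end{theo}

\begin{proof}
By \eqref{rec}, both $\qBV(n)$ and $\BV(n)$ have dimension $2^nn!$.
\end{proof}

\begin{remas}~
\begin{itemize}
\item[$\diamond$] The differential of a generator of $\BV_\infty$ involves only generators of smaller weight. So $\BV_\infty$ is built by successive cell attachments. In characteristic zero it is therefore cofibrant in the model category of dg operads \cite[Appendix~B.6]{LV}, and Theorem~\ref{main} makes it a cofibrant resolution of $\BV$.
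\item[$\diamond$] Formula \eqref{rec} produces a basis of $\BV(n)$. Start with $x_1$ or $\Delta x_1$. To introduce the variable $x_k$, let $z$ be $x_k$ or $\Delta x_k$, and either multiply the whole expression by $z$ or replace one earlier variable $x_i$ by $\beta(x_i,z)$.
\item[$\diamond$] Erasing $\Delta$ and $u$ throughout gives a proof that $\G$ is Koszul. The starting point of the original argument is thus a by-product of the present one.
\end{itemize}
\end{remas}

\appendix

\section{Properads with quadratic and linear relations}

In \cite[Appendix~A]{GTV}, the passage from $\qBV$ to $\BV$ is an instance of a theorem on properads, in which the Koszul property of the quadratic analogue is a hypothesis. We include a short proof for completeness. It uses the same filtration as the original one, with a descent on the weight in place of the spectral sequence, and we claim no new idea here.

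Let $\Oo=\F(V)/(R)$ be a properad such that $R=\{r-\varphi(r):r\in\qR\}$, for a space $\qR$ of quadratic relations and a map $\varphi\colon\qR\to V$. Put $\qO:=\F(V)/(\qR)$. The dg coproperad $\Oo^{\ac}=(\qO^{\ac},d_\varphi)$ is defined when $\varphi$ extends to a square-zero coderivation $d_\varphi$ of $\qO^{\ac}$.

\begin{theo}[{\cite[Appendix~A.3]{GTV}}]
Suppose that $\Oo^{\ac}$ is defined and that $\qO$ is Koszul. Then $\Omega\Oo^{\ac}\to\Oo$ is a quasi-isomorphism and $\qO\epi\gr\Oo$ is bijective.
\end{theo}

\begin{proof}
As in Theorem~\ref{main}, the boundaries of syzygy degree $0$ form the ideal $(R)$ of $\F(V)$. Write $d=d_1+d_2$, where $d_1$ comes from $d_\varphi$ and lowers the total weight by one, while $d_2$ preserves it. The hypothesis on $\qO$ says that $d_2$ is exact in positive syzygy degrees. Let $F_k$ be the part of total weight at most $k$, with $F_{-1}=0$.

We claim that if $y$ has positive syzygy degree and $dy\in F_k$, then $y$ lies in $F_k$ up to a boundary. Indeed, suppose that the component $y_m$ of highest weight has $m>k$. Then $d_2y_m=0$, so $y_m=d_2z$ with $z$ of weight $m$. We replace $y$ by $y-dz\in F_{m-1}$ and repeat.

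The case $k=-1$ shows that there is no homology in positive syzygy degrees, which is the first assertion. The claim also shows that every element of $(R)\cap F_k$ equals $dy$ for some $y\in F_k$ of syzygy degree $1$. Its component of weight $k$ is then $d_2y_k$, which lies in $(\qR)$. This is the injectivity of $\qO\epi\gr\Oo$.
\end{proof}

\end{document}
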